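\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\newcommand{\alhat}{\widehat{\alpha}}
\newcommand{\behat}{\widehat{\beta}}
\newcommand{\thetahat}{\widehat{\theta}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Autmp}{\operatorname{Aut}_{\mathrm{mp}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}

\begin{document}

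\begin{center}
{\boldmath\LARGE\bf Locally compact groups as outer automorphism\vspace{0.5ex}\\
groups of II$_1$ factors: a proof by adding one point}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Vaes showed that any locally compact second countable group $G$ is isomorphic to $\Out M$ for some full II$_1$ factor $M$. He wrote $G$ as the centralizer of an action on a Poisson space and then applied a theorem of Deprez and Popa--Vaes. We compute this centralizer by an elementary argument: we add one point to a Poisson configuration and see how its image changes. This removes the Fock space, the weak limits, the L\'{e}vy measures and the Maharam extension from the proof.
\end{abstract}

\section{Introduction and main results}

For a II$_1$ factor $M$, write $\Out M = \Aut M / \Inn M$. When $M$ has separable predual and is \emph{full}, meaning that $\Inn M$ is closed, this quotient is Polish, and one would like to know which Polish groups occur. The first computations are due to Ioana, Peterson and Popa \cite{IPP05}, who obtained the compact abelian ones. Countable groups followed in \cite{PV06,Vae07}, compact groups in \cite{FV07}, and closed permutation groups and unitary groups in \cite{PV21}. The locally compact case was settled by Vaes \cite{Vae24}, whose work was recently used in \cite{NV26} to obtain an analogue for III$_1$ factors. The purpose of this note is to give a simpler proof of his theorem. Throughout, isomorphisms of Polish groups are topological.

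\begin{letterthm}[{\cite[Theorem A]{Vae24}}]\label{thm.main}
Let $G$ be a locally compact second countable group. There is a full II$_1$ factor $M$ with separable predual such that $\Out M \cong G$.
\end{letterthm}

For a standard $\sigma$-finite measure space $(Z,\zeta)$, let $\Autmp(Z,\zeta)$ be the Polish group of its measure preserving automorphisms, modulo equality a.e. Here, $\al_n \to \id$ means that $\zeta(\al_n(A) \mathbin{\triangle} A) \to 0$ for all sets $A$ of finite measure. Following \cite[Definition B]{Vae24}, a \emph{centralizer group} is a Polish group isomorphic to the centralizer of a countable ergodic subgroup of $\Autmp(X,\mu)$, for some standard \emph{probability} space $(X,\mu)$. Exactly as in \cite{Vae24}, von Neumann algebras enter only through the following earlier result, which we quote without proof.

\begin{letterthm}[{\cite[Theorem E]{Dep10}, \cite[Proposition 8.5]{PV21}}]\label{thm.quoted}
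Each centralizer group is isomorphic to $\Out M$ for some full II$_1$ factor $M$ with separable predual.
\end{letterthm}

The problem is therefore to show that $G$ is a centralizer group. The left translations of $G$ form the centralizer of the right translations, but the left Haar measure may be infinite, and the right translations may only preserve it up to a constant. Call an automorphism $\gamma$ of $(Z,\zeta)$ \emph{measure scaling} if there is a constant $c_\gamma > 0$ with $\zeta(\gamma(A)) = c_\gamma \, \zeta(A)$ for all Borel sets $A$. We prove the following version of \cite[Theorem C]{Vae24}.

\begin{letterthm}\label{thm.centralizer}
Let $\Gamma$ be a set of measure scaling automorphisms of a nonzero standard $\sigma$-finite measure space $(Z,\zeta)$. The elements of $\Autmp(Z,\zeta)$ that commute with $\Gamma$ form a centralizer group.
\end{letterthm}

We keep the construction of \cite{Vae24}. One takes the Poisson suspension of $Z \times \R$, lets all measure preserving transformations of $\R$ act on it, and uses the extra coordinate to compensate for scaling. The difficulty is to show that an automorphism $\vphi$ commuting with this action comes from a transformation of $Z$. Vaes does this by spectral theory. He identifies the $L^2$-space of the suspension with a symmetric Fock space, and constructs transformations that tend weakly to $\frac12 \cdot \id$ to see that $\vphi$ preserves the first chaos. He then applies \cite[Proposition 4.4]{Roy08}, which he reproves from the uniqueness of L\'{e}vy measures and the description of positive orthogonal operators on $L^2$. A Maharam extension finally leads to Theorem \ref{thm.main}.

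We use none of these tools. Think of $\R$ as time. The part of $\vphi(\om)$ in a time interval depends only on the part of the configuration $\om$ in that interval. So adding a point to $\om$ at time $t$ can change $\vphi(\om)$ only at time $t$. Since $\vphi$ is injective and no two points are simultaneous, $\vphi(\om)$ gains exactly one point. By the zero-one law, this new point does not depend on $\om$, and we have found the transformation of $Z$.

The proof needs the ergodicity of Bernoulli shifts, Kolmogorov's zero-one law and Mecke's formula \cite{Mec67}, whose short proof we include. Its first step adapts the stabilizer argument by which the centralizer of the coordinate permutations of an infinite product is found in \cite[Lemma 5.2]{Vae24}, cf.\ \cite[Lemma 8.6]{PV21}. Adding a point is a standard device for point processes, see \cite{HS10,LP17}. In combination with the Fock space, it was applied to factors of Poisson suspensions by Parreau and Roy \cite{PR12}.

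\section{Preliminaries}\label{sec.prelim}

Fix a nonzero standard $\sigma$-finite measure space $(Z,\zeta)$. Let $\lambda$ be the Lebesgue measure and put $(Y,\eta) = (Z \times \R, \zeta \times \lambda)$, which is nonatomic. We call $t$ the \emph{time} of the point $(z,t)$. We regard $\Autmp(Z,\zeta)$ and $\Autmp(\R,\lambda)$ as commuting topological subgroups of $\Autmp(Y,\eta)$.

We recall the definition of the Poisson process on $Y$, see e.g.\ \cite{LP17}. Write $Y$ as an increasing union of Borel sets $Y_k$ of finite measure. Let $X$ be the set of \emph{configurations}, i.e.\ subsets $\om \subset Y$ that meet every $Y_k$ in a finite set. The functions $N_B(\om) = |\om \cap B|$, for Borel sets $B$ of finite measure, generate a standard Borel structure on $X$. For this structure, the relation $y \in \om$ and the map $(\om,y) \mapsto \om \cup \{y\}$ are Borel. The \emph{Poisson measure} $\mu$ is the probability measure on $X$ determined by two properties: the intersections of $\om$ with disjoint Borel sets are independent, and
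\begin{equation}\label{eq.poisson}
\int_X f(\om \cap B) \, d\mu(\om) = e^{-\eta(B)} \sum_{n=0}^\infty \frac{1}{n!} \int_{B^n} f(\{y_1,\ldots,y_n\}) \, d\eta^n
\end{equation}
whenever $\eta(B) < \infty$ and $f \geq 0$ is Borel. In particular, $N_B$ has mean and variance $\eta(B)$.

For $\theta \in \Autmp(Y,\eta)$, the a.e.\ defined map $\om \mapsto \theta(\om)$ is an element $\thetahat$ of $\Autmp(X,\mu)$, called the \emph{Poisson suspension} of $\theta$. When $\eta(B) < \infty$, we have
$$\|N_B \circ \thetahat^{-1} - N_B\|_2^2 = \|N_{\theta(B) \setminus B} - N_{B \setminus \theta(B)}\|_2^2 = \eta(\theta(B) \mathbin{\triangle} B) \; .$$
Since the $N_B$ generate the Borel structure, $\theta \mapsto \thetahat$ is an embedding of topological groups.

The next lemma is the part of Mecke's formula (\cite{Mec67}, \cite[Theorem 4.1]{LP17}) that we need. The space $X \times Y$ always carries the measure $\mu \times \eta$.

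\begin{lemma}\label{lem.mecke}
For a Borel set $E \subset X \times Y$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0ex]
\item For a.e.\ $\om \in X$, we have $(\om,y) \in E$ for all $y \in \om$.
\item For a.e.\ $(\om,y) \in X \times Y$, we have $(\om \cup \{y\},y) \in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F = 1 - 1_E$ and $B = Y_k$. By \eqref{eq.poisson} and the independence of $\om \cap B$ and $\om \setminus B$,
\begin{align*}
\int_X \sum_{y \in \om \cap B} F(\om,y) \, d\mu
&= e^{-\eta(B)} \sum_{n=1}^\infty \frac{n}{n!} \int_X \int_{B^n} F\bigl((\om \setminus B) \cup \{y_1,\ldots,y_n\},y_n\bigr) \, d\eta^n \, d\mu \\
&= \int_X \int_B F(\om \cup \{y\},y) \, d\eta \, d\mu \; .
\end{align*}
Now (i) says that the first expression vanishes for all $k$, and (ii) says that the last one does.
\end{proof}

Taking $E = X_0 \times Y$ gives:
\begin{equation}\label{eq.insert}
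\text{if $X_0 \subset X$ is conull, then $\om \cup \{y\} \in X_0$ for a.e.\ $(\om,y)$.}
\end{equation}
Also, every $\om$ is countable, so that a.e.\ $y$ shares its time with no other point of $\om \cup \{y\}$. The implication from (ii) to (i) thus gives:
\begin{equation}\label{eq.distinct}
\text{for a.e.\ $\om$, distinct points of $\om$ have distinct times.}
\end{equation}

\section{Adding one point, proof of Theorems \ref{thm.main} and \ref{thm.centralizer}}

We keep the notation of Section \ref{sec.prelim}. Both theorems follow quickly from one lemma.

\begin{lemma}\label{lem.key}
If $\vphi \in \Autmp(X,\mu)$ commutes with $\behat$ for all $\be \in \Autmp(\R,\lambda)$, then $\vphi = \alhat$ for some $\al \in \Autmp(Z,\zeta)$.
\end{lemma}

\begin{proof}
For $I \subset \R$, write $\om_I = \om \cap (Z \times I)$. By an \emph{interval}, we mean one of the countably many sets $[p,q)$ with $p < q$ in $\Q$.

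\step{Step 1: $\vphi$ is local in time.}
Given an interval $I$, tile $\R$ by $I$ and translates of $I$. Let $\be_I \in \Autmp(\R,\lambda)$ fix $I$ pointwise and translate each of the other tiles onto the next one, jumping over $I$. The parts of $\om$ in the different tiles are independent and, up to translation, identically distributed. So $\behat_I$ is the product of the identity on $\om_I$ and a Bernoulli shift on $\om_{\R \setminus I}$. Since that shift is ergodic,
\begin{equation}\label{eq.invariant}
\text{every $\behat_I$-invariant Borel function on $X$ is a.e.\ equal to a Borel function of $\om_I$.}
\end{equation}
The function may take values in any standard Borel space. Because $\vphi$ commutes with $\behat_I$, this applies to $\om \mapsto \vphi(\om)_I$. Using also \eqref{eq.distinct}, we find a conull Borel set $X_0 \subset X$ such that $\vphi$ is injective on $X_0$, the points of $\vphi(\om)$ have distinct times for all $\om \in X_0$, and
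\begin{equation}\label{eq.local}
\om_I = \om'_I \;\Longrightarrow\; \vphi(\om)_I = \vphi(\om')_I \qquad\text{for all $\om,\om' \in X_0$ and all intervals $I$.}
\end{equation}

\step{Step 2: adding one point to $\om$ adds one point to $\vphi(\om)$.}
By \eqref{eq.insert} and because configurations are countable, the following holds for a.e.\ $(\om,z,t) \in X \times Y$: the configurations $\om$ and $\om' = \om \cup \{(z,t)\}$ are distinct elements of $X_0$, and $\vphi(\om)$ has no point at time $t$.

Applying \eqref{eq.local} to the intervals that do not contain $t$, we see that $\vphi(\om)$ and $\vphi(\om')$ agree outside $Z \times \{t\}$. Inside $Z \times \{t\}$, the first has no point and the second has at most one. Since $\vphi(\om) \neq \vphi(\om')$, the second has exactly one. Thus
\begin{equation}\label{eq.add}
\vphi\bigl(\om \cup \{(z,t)\}\bigr) = \vphi(\om) \cup \bigl\{(a(\om,z,t),t)\bigr\} \qquad\text{for a.e.\ $(\om,z,t)$,}
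\end{equation}
with $a(\om,z,t) \in Z$ uniquely determined. The map $a$ is Borel, because its graph is.

\step{Step 3: $a(\om,z,t)$ depends only on $z$.}
Let $\be \in \Autmp(\R,\lambda)$. By \eqref{eq.insert}, the equality $\behat \circ \vphi = \vphi \circ \behat$ holds at both $\om$ and $\om \cup \{(z,t)\}$ for a.e.\ $(\om,z,t)$. Applying $\behat$ to \eqref{eq.add} therefore gives
\begin{equation}\label{eq.equivariant}
a(\behat(\om),z,\be(t)) = a(\om,z,t) \qquad\text{for a.e.\ $(\om,z,t)$.}
\end{equation}
First take $\be = \be_I$. By Fubini's theorem and \eqref{eq.invariant}, a.e.\ $(z,t)$ has the property that for every interval $I \ni t$, the map $a(\,\cdot\,,z,t)$ is a.e.\ a function of $\om_I$. Fix such a point $(z,t)$ and choose intervals $I_1 \supset I_2 \supset \cdots$ with intersection $\{t\}$. Almost every $\om$ has no point at time $t$, so that $\om_{I_n}$ is the union of the independent configurations $\om_{I_k \setminus I_{k+1}}$, $k \geq n$. By Kolmogorov's zero-one law, $a(\,\cdot\,,z,t)$ is a.e.\ constant.

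So $a$ is a.e.\ a function of $(z,t)$. Letting $\be$ in \eqref{eq.equivariant} run through the translations of $\R$, we conclude that $a(\om,z,t) = \al(z)$ a.e., for a Borel map $\al : Z \to Z$.

\step{Step 4: $\vphi$ is the suspension of $\al$.}
We have shown that $(\al(z),t) \in \vphi(\om \cup \{(z,t)\})$ for a.e.\ $(\om,z,t)$. By Lemma \ref{lem.mecke}, $\al \times \id$ maps $\om$ into $\vphi(\om)$ for a.e.\ $\om$. The same reasoning for $\vphi^{-1}$ gives a Borel map $\al' : Z \to Z$ such that $\al' \times \id$ maps $\vphi(\om)$ into $\om$ for a.e.\ $\om$. Both maps preserve time. So by \eqref{eq.distinct}, they are mutually inverse bijections between $\om$ and $\vphi(\om)$, for a.e.\ $\om$.

A Borel subset of $Y$ that is avoided by a.e.\ configuration is null. Hence $\al' \circ \al = \id = \al \circ \al'$ a.e. For every Borel set $A \subset Z$, counting the points of $\vphi(\om) = (\al \times \id)(\om)$ in $A \times [0,1)$ and integrating over $\om$ gives $\zeta(A) = \zeta(\al^{-1}(A))$. So $\al \in \Autmp(Z,\zeta)$ and $\vphi = \alhat$.
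\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.centralizer}]
For $\gamma \in \Gamma$, define $\theta_\gamma \in \Autmp(Y,\eta)$ by $\theta_\gamma(z,t) = (\gamma(z),t/c_\gamma)$. Let $\Lambda < \Autmp(X,\mu)$ be generated by the suspensions of all $\theta_\gamma$ and all $\be \in \Autmp(\R,\lambda)$. This group is ergodic, because the suspension of $t \mapsto t+1$ is a Bernoulli shift.

By Lemma \ref{lem.key} and the injectivity of $\theta \mapsto \thetahat$, the centralizer of $\Lambda$ consists of the $\alhat$ for which $\al \in \Autmp(Z,\zeta)$ commutes with all $\theta_\gamma$, that is, with $\Gamma$. We saw in Section \ref{sec.prelim} that $\al \mapsto \alhat$ is an embedding of topological groups. It remains to replace $\Lambda$ by a countable dense subgroup, which changes neither the invariant sets nor the centralizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
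Let $\zeta$ be a left Haar measure on $G$ and let $\Gamma$ be the set of right translations, which are measure scaling. Suppose that $\al \in \Autmp(G,\zeta)$ commutes with $\Gamma$. By Fubini's theorem, there is a $z \in G$ with $\al(zh) = \al(z)h$ for a.e.\ $h \in G$. So $\al$ is the left translation by $\al(z)z^{-1}$. Conversely, all left translations preserve $\zeta$ and commute with $\Gamma$.

The left translations form a copy of the topological group $G$ inside $\Autmp(G,\zeta)$. Indeed, the regular representation is continuous, and if $\zeta(g_n K \mathbin{\triangle} K) \to 0$ for a compact neighborhood $K$ of the identity, then eventually $g_n \in K K^{-1}$. So $G$ is a centralizer group by Theorem \ref{thm.centralizer}, and Theorem \ref{thm.quoted} provides the factor $M$.
\end{proof}

\begin{remark}
Although we did not need it, Theorem \ref{thm.centralizer} gives back both parts of \cite[Theorem C]{Vae24}. The first part is the case where all $c_\gamma = 1$. The second concerns the centralizer of a subgroup $\Lambda_0$ in the Polish group of all nonsingular automorphisms of a standard probability space $(Z_0,\zeta_0)$. As recalled in \cite{Vae24}, the Maharam extension identifies the latter group with the group of measure preserving automorphisms of $(Z_0 \times \R, \zeta_0 \times e^{-s} \, ds)$ that commute with the translations in $s$. These translations are measure scaling, and one takes for $\Gamma$ these translations together with the Maharam extensions of the elements of $\Lambda_0$.
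\end{remark}

\begin{thebibliography}{Mec67}\setlength{\itemsep}{0mm}\small

\bibitem[Dep10]{Dep10} S. Deprez, Explicit examples of equivalence relations and II$_1$ factors with prescribed fundamental group and outer automorphism group. {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 6837--6876.

\bibitem[FV07]{FV07} S. Falgui\`{e}res and S. Vaes, Every compact group arises as the outer automorphism group of a II$_1$ factor. {\it J. Funct. Anal.} {\bf 254} (2008), 2317--2328.

\bibitem[HS10]{HS10} A.E. Holroyd and T. Soo, Insertion and deletion tolerance of point processes. arXiv:1007.3538.

\bibitem[IPP05]{IPP05} A. Ioana, J. Peterson and S. Popa, Amalgamated free products of weakly rigid factors and calculation of their symmetry groups. {\it Acta Math.} {\bf 200} (2008), 85--153.

\bibitem[LP17]{LP17} G. Last and M. Penrose, Lectures on the Poisson process. {\it IMS Textbooks}, Cambridge University Press, Cambridge, 2017.

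\bibitem[Mec67]{Mec67} J. Mecke, Station\"{a}re zuf\"{a}llige Ma{\ss}e auf lokalkompakten Abelschen Gruppen. {\it Z. Wahrscheinlichkeitstheorie verw. Gebiete} {\bf 9} (1967), 36--58.

\bibitem[NV26]{NV26} S. Novac and S. Vaes, Outer automorphism groups of III$_1$ factors. {\it Preprint.} arXiv:2612.03926.

\bibitem[PR12]{PR12} F. Parreau and E. Roy, Prime Poisson suspensions. arXiv:1205.4516.

\bibitem[PV06]{PV06} S. Popa and S. Vaes, Strong rigidity of generalized Bernoulli actions and computations of their symmetry groups. {\it Adv. Math.} {\bf 217} (2008), 833--872.

\bibitem[PV21]{PV21} S. Popa and S. Vaes, W$^*$-rigidity paradigms for embeddings of II$_1$ factors. {\it Commun. Math. Phys.} {\bf 395} (2022), 907--961.

\bibitem[Roy08]{Roy08} E. Roy, Poisson suspensions and infinite ergodic theory. {\it Ergodic Theory Dynam. Systems} {\bf 29} (2009), 667--683.

\bibitem[Vae07]{Vae07} S. Vaes, Explicit computations of all finite index bimodules for a family of II$_1$ factors. {\it Ann. Sci. \'{E}c. Norm. Sup\'{e}r.} {\bf 41} (2008), 743--788.

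\bibitem[Vae24]{Vae24} S. Vaes, Every locally compact group is the outer automorphism group of a II$_1$ factor. arXiv:2403.20299.

\end{thebibliography}
\end{document}
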